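\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\st}{Strict}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pf}{Pf}
\newcommand{\e}{\operatorname{E}}
\newcommand{\asym}{\mathbf{ASym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}

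\title[Monotone trapezoids with arbitrary top boundary]{Operator formulas for monotone trapezoids with arbitrary top boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and H\"ongesberg counted monotone trapezoids with prescribed bottom row and free top row by means of a ``hidden'' operator. We remove the restriction on the top boundary. If both rows are prescribed, the number is obtained from a determinant by strict operators alone. For a three-parameter family of boundary conditions, which includes top rows that are bounded from below or have only even entries, a single Pfaffian and a polynomial hidden operator suffice. If the top entries are confined to a periodic set, then operator formulas based on a periodic Pfaffian exist for all sizes if and only if the set has period two. Finally, we determine all hidden operators for the free top row, and the exact range in which none is needed.
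\end{abstract}

\maketitle

\section{Introduction}

A \emph{Gelfand--Tsetlin pattern} is a triangular array of integers in which consecutive rows interlace. The patterns with bottom row $\bk=(k_1,\dots,k_n)$ are counted by $\prod_{i<j}\frac{k_j-k_i+j-i}{j-i}$. Requiring strictly increasing rows gives \emph{monotone triangles}, which encode the alternating sign matrices when $\bk=(1,\dots,n)$. Fischer \cite{Fis06} discovered that strictness can be imposed after counting. Let $\e_xg(x)=g(x+1)$, $\Delta_x=\e_x-1$, $\delta_x=\e_x^{-1}-1$ and
\[
\st_{x,y}=\e_x^{-1}+\e_y-\e_x^{-1}\e_y=1-\delta_x\Delta_y .
\]
Applying $\prod_{i<j}\st^{-1}_{k_i,k_j}$ to the product above yields the number of monotone triangles.

Fischer and H\"ongesberg \cite[Theorem~5]{FH25a} extended this to trapezoids with $h+1$ rows whose top row is free. If $\GT_h(\bk)$ and $\MT_h(\bk)$ are the polynomials that count Gelfand--Tsetlin trapezoids and monotone trapezoids, their theorem reads
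\begin{equation}\label{FH}
\MT_h(\bk)=\prod_{1\le i<j\le n}\st^{-1}_{k_i,k_j}A(\Delta_{k_i},\Delta_{k_j})\,\GT_h(\bk).
\end{equation}
Here $A(x,y)$ is any member of a family of \emph{hidden} power series, whose explicit examples involve sixth roots of unity or square roots.

We extend \eqref{FH} to every top boundary. Theorem~\ref{skew} is an operator formula with both rows prescribed. It has no hidden operator, but a second product of strict operators acts on the top row, and the hidden operator is what remains of that product after summation over the top row. We carry out the summation for all boundary conditions that are composed of blocks of two consecutive integers (Theorem~\ref{block}). Theorem~\ref{period} shows that period two is the exact limit for this kind of formula. Theorem~\ref{all} recovers \eqref{FH} and proves its converse.

\medskip

Several earlier results are close to ours. Fischer prescribed both rows when the top row is a single entry \cite{Fis10}, and for trapezoids arising from alternating sign matrices \cite{Fis11}. The telescoping in Lemma~\ref{intertwine} is her method. Lemma~\ref{invert} is a case of the biorthogonality of Bethe functions, due to Tracy and Widom \cite{TW08} and, for higher spin, to Borodin and Petrov \cite{BP18}; we include a short proof. Biorthogonality is a standard route to integral formulas for skew functions, see for instance \cite[Section~5.2]{ABPW}.

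The case $\alpha=\beta=\gamma=1$ of Lemma~\ref{littlewood} is the Littlewood-type identity \cite[Theorem~1.1]{FH25b} at $w=-1$, whose bounded version is in \cite{FH26}. Related identities for spin Hall--Littlewood functions appear in \cite{FG26,GK26}, and Pfaffians of the same shape occur for the six-vertex model on a triangle \cite{BFK23,GGMW}. Our proof is of Izergin--Korepin type. The special role of two-site states, and the idea of testing them with an odd conserved quantity, come from the theory of integrable boundary states \cite{PPV17}.

\section{Main results}

Throughout, $0\le h\le n$ and $m=n-h$. We write $\cC_n$ for the set of strictly increasing sequences in $\Z^n$, and call the differences $k_{i+1}-k_i$ the \emph{gaps} of $\bk$. We set $|\bk|=\sum_ik_i$ and $\bk^+=(k_1,k_2+1,\dots,k_n+n-1)$. The subsequence indexed by $S\subseteq[n]$ is $\bk_S$, and $\sgn(S)$ is the sign of the permutation that lists first $S$ and then $S^c$, each in increasing order.

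\begin{definition}
An \emph{$(h,n)$-GT trapezoid} consists of weakly increasing rows of integers of lengths $m,m+1,\dots,n$, such that each row $(l_i)$ and the next longer row $(k_i)$ satisfy $k_i\le l_i\le k_{i+1}$. It is a \emph{monotone trapezoid} if all rows increase strictly. Let $\MT_h(\bk/\bl)$ be the number of monotone trapezoids with bottom row $\bk\in\cC_n$ and top row $\bl\in\cC_m$. For a \emph{weight} $f\colon\cC_m\to\mathbb C$, let
\[
\MT_h^f(\bk)=\sum_{\bl\in\cC_m}f(\bl)\MT_h(\bk/\bl).
\]
\end{definition}

{\bf Prescribed top row.} Let $\theta_0(x)=[x=0]$. For $h\ge1$, let $\theta_h(x)=\binom{x-1}{h-1}$ if $x\ge1$ and $\theta_h(x)=0$ otherwise, so that $\Delta\theta_h=\theta_{h-1}$. For all $\bk\in\Z^n$ and $\bl\in\Z^m$, define the $n\times n$ determinant
\[
\GT_h(\bk/\bl)=\det\left(\ \binom{k_i^+}{j-1}_{1\le j\le h}\ \middle|\ \theta_h(k_i^+-l_j^+)_{1\le j\le m}\right).
\]
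For weakly increasing $\bk$ and $\bl$, it counts the GT trapezoids with these two rows (see Lemma~\ref{sum}).

As this is not a polynomial, we need a larger domain for $\st^{-1}$. A function is \emph{left-finite} if, for some $c$, it vanishes unless all its arguments are at least $c$. Let $\cF_n$ be spanned by the products $p(\bk_S)g(\bk_{S^c})$ with $S\subseteq[n]$, $p$ a polynomial and $g$ left-finite. By Lemma~\ref{inverse}, each $\st_{k_i,k_j}$ is a bijection of $\cF_n$. On polynomials its inverse is the one in \eqref{FH}. As usual, operators are applied before the variables are specialized.

\begin{theorem}\label{skew}
For all $\bk\in\cC_n$ and $\bl\in\cC_m$, we have
\[
\MT_h(\bk/\bl)=\prod_{1\le i<j\le n}\st^{-1}_{k_i,k_j}\prod_{1\le i<j\le m}\st_{l_j,l_i}\ \GT_h(\bk/\bl).
\]
\end{theorem}

By linearity, this gives a formula for $\MT_h^f$ for every weight $f$.

\medskip

{\bf A polynomial hidden operator.} Given functions $a(x)$ and $b(x,y)$, let $M_h(a,b;\bk)$ be the following triangular array of even order. Its first $n$ rows and columns carry the entries $b(k_i,k_j)$ for $i<j$. Then comes the column $(a(k_i))_{i\le n}$, which is present only if $m$ is odd. Then come the columns $\binom{k_i}{h-1},\dots,\binom{k_i}{0}$. All entries below row $n$ are zero. Besides the Pfaffian of such an array $M$, we use
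\[
\pf^\circ M=\sum_{\pi}\sgn\pi\prod_{\substack{1\le i<j\le n\\(i,j)\notin\pi}}(1-\delta_{k_i}\delta_{k_j})\prod_{(i,j)\in\pi}M_{i,j},
\]
where $\pi$ runs over the perfect matchings. Thus $1-\delta_{k_i}\delta_{k_j}$ acts on every pair that is \emph{not} matched.

Fix $\alpha,\beta,\gamma\in\mathbb C$. The \emph{block weight} $f(\bl)$ is zero if $\bl$ has a negative entry. Otherwise it is a product over the blocks $\{2j,2j+1\}$. A block contributes $1$, $\alpha$, $\beta$ or $\gamma$ according as $\bl$ contains none of its elements, only $2j$, only $2j+1$, or both. Let $a(x)=f(x)$, and let $b$ be the antisymmetric function with
\begin{equation}\label{bdef}
b(x,y)=f(x,y)-f(x-1,y)+f(x-1,y-1)\qquad(x<y).
\end{equation}

\begin{theorem}\label{block}
Let $f$ be the block weight, and set
\[
a_h(x)=\sum_u\theta_h(x-u)a(u),\qquad b_h(x,y)=\sum_{u,v}\theta_h(x-u)\theta_h(y-v)b(u,v).
\]
Then, for all $\bk\in\cC_n$,
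\[
\MT^f_h(\bk)=\prod_{1\le i<j\le n}\st^{-1}_{k_i,k_j}\ \pf^\circ M_h(a_h,b_h;\bk^+).
\]
\end{theorem}

The choice $(\alpha,\beta,\gamma)=(1,1,1)$ counts the trapezoids with non-negative top row. Since $\bk$ may have negative entries, this determines the distribution of the smallest top entry. The choice $(1,0,0)$ asks in addition for even entries, $(0,0,1)$ for a union of blocks, and $(1,1,0)$ for a top row containing no full block.

Removing the bound leads to identities of polynomials and of \emph{quasi-polynomials}, by which we mean polynomials in the $k_i$ and the $(-1)^{k_i}$. On quasi-polynomials, $\st_{x,y}$ and $1-\delta_x\delta_y$ have only the eigenvalues $1$ and $-3$, so they are invertible. Let
\[
\omega_h(x,y)=\frac{(-1)^h}{(2h)!}\prod_{j=0}^{h-1}\big((y-x)^2-j^2\big),
\]
which is the polynomial $\mathrm{sgt}_h$ of \cite{FH25a}.

\begin{cor}\label{poly}
\begin{enumerate}
\item With $M=M_h\big(\binom xh,\omega_h;\bk^+\big)$, we have
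\[
\GT_h(\bk)=\pf M\qquad\text{and}\qquad\MT_h(\bk)=\prod_{1\le i<j\le n}\st^{-1}_{k_i,k_j}\ \pf^\circ M .
\]
\item The numbers of GT trapezoids and of monotone trapezoids whose top row has only even entries are quasi-polynomials, and
\[
\MT^{\mathrm{even}}_h(\bk)=\prod_{1\le i<j\le n}\st^{-1}_{k_i,k_j}(1-\delta_{k_i}\delta_{k_j})\ \GT^{\mathrm{even}}_h(\bk).
\]
\end{enumerate}
\end{cor}

We call $\pf M_h(a,b;\bk)$ a \emph{periodic Pfaffian} if there is a $p\ge1$ such that $b(x+p,y+p)=b(x,y)$ and $\Delta^ha$ has period $p$. An example is the Pfaffian in Corollary~\ref{poly}~(1). The next theorem allows any operator, whether it is a product or not.

\begin{theorem}\label{period}
Let $\xi\colon\Z\to\mathbb C$ be periodic with non-zero mean, for instance the indicator function of a non-empty periodic set, and let $f(\bl)=\prod_i\xi(l_i)$. Suppose that $h\ge2$ and $n\ge h+3$. Then the following are equivalent.
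\begin{enumerate}
\item $\xi(x+2)=\xi(x)$ for all $x$.
\item Some Laurent polynomial in $\e_{k_1},\dots,\e_{k_n}$ maps some periodic Pfaffian to a function that agrees with $\MT_h^f(\bk)$ whenever all gaps are sufficiently large.
\end{enumerate}
\end{theorem}

We make no claim of this kind for weights of mean zero or for $h=1$.

\medskip

{\bf All hidden operators.} Let $\iota(x)=-x/(1+x)$ and $H_i=x_i\iota(x_i)$. A power series in $x_i$ that is invariant under $\iota$ is a power series in $H_i$. For a symmetric power series $A(x,y)$, we can therefore define
\begin{align*}
A_1(H_1)&=A(x_1,\iota(x_1)),\\
A_2(H_1,H_2)&=A(x_1,x_2)A(\iota(x_1),x_2)A(x_1,\iota(x_2))A(\iota(x_1),\iota(x_2)).
\end{align*}
For $A=1-xy$, the series $A_2$ equals $K(H_1,H_2)=1-3H_1H_2+H_1^2H_2+H_1H_2^2$. We write $\equiv_h$ for congruence modulo the powers $H_i^{h+1}$.

\begin{theorem}\label{all}
Let $A(x,y)$ be a formal power series.
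\begin{enumerate}
\item Formula \eqref{FH} holds for all $h$ and $n$ if and only if $A$ is symmetric, $A_1=1$ and $A_2=K$.
\item Fix $h$, and let $A$ be symmetric with $A(0,0)=1$. Then \eqref{FH} holds for all $n\ge h$ if and only if $A_1\equiv_h1$ and $A_2\equiv_hK$.
\item For $A=1$, formula \eqref{FH} holds for the pair $(h,n)$ if and only if $h=0$ or $n-h\le3$.
\end{enumerate}
\end{theorem}

The conditions in (1) characterize the hidden series of Fischer and H\"ongesberg \cite[Lemma~14, Proposition~15]{FH25a}. So the ``if'' part of (1) is their theorem, and the ``only if'' part shows that their family is complete.

\begin{example}
Parts (2) and (3) prove the observations reported in \cite[Example~7]{FH25a}. For $A=1-\frac34x^2y^2$, we have $A_1=1-\frac34H_1^2$ and $A_2\equiv_1 1-3H_1H_2$. Hence this series works for all $n$ if $h=1$, but not if $h\ge2$. The smallest case in which $A=1$ fails is $(h,n)=(1,5)$. There Corollary~\ref{poly} gives $\MT_1(\bk)=\prod_{i<j}\st^{-1}_{k_i,k_j}\GT_1(\bk)-3$, which at $\bk=(1,2,3,4,5)$ reads $5=8-3$.
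\end{example}

{\bf Outline of the paper.} In Section~\ref{sec:skew}, we introduce a transform of the top weight that turns monotone trapezoids into GT trapezoids, and prove Theorem~\ref{skew}. Section~\ref{sec:block} computes the transform of the block weight. In Section~\ref{sec:period} we remove the bound, and Section~\ref{sec:all} treats the hidden operators. We do not use \eqref{FH}.

\section{Proof of Theorem~\ref{skew}}\label{sec:skew}

It is convenient to work with
\[
V_{x,y}=\e_y^{-1}\st_{x,y}=1-\e_x^{-1}+\e_x^{-1}\e_y^{-1}\qquad\text{and}\qquad\cV=\prod_{i<j}V_{k_i,k_j},
\]
where the product extends over all arguments of the function at hand. Then
\begin{equation}\label{shift}
(\cV^{-1}F)(\bk)=\prod_{i<j}\st^{-1}_{k_i,k_j}F(\bk^+).
\end{equation}
We identify a left-finite function $g$ with the series $\sum_\bk g(\bk)\bt^\bk$. Under this identification, $\e_{k_i}^{-1}$ is multiplication by $t_i$, and $V_{k_i,k_j}$ is multiplication by $V(t_i,t_j)$, where $V(s,t)=1-s+st$. We write $\asym$ for the signed sum over all permutations of the variables.

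\begin{lemma}\label{inverse}
Each $V_{k_i,k_j}$ is a bijection of $\cF_n$.
\end{lemma}

\begin{proof}
The subspaces belonging to the different sets $S$ form a direct sum. Indeed, in a vanishing sum take a maximal $S$ with non-zero summand, and let all $k_i$ with $i\in S$ be very negative. Only this summand survives. It is a polynomial in $\bk_S$, so it is zero, a contradiction.

Now fix $S$. If $i,j\notin S$, then $V(t_i,t_j)$ is an invertible power series. If $j\in S$, then $\delta_{k_j}$ is locally nilpotent and $V_{k_i,k_j}=1+\e_{k_i}^{-1}\delta_{k_j}$. If $i\in S$, then $\delta_{k_i}$ is locally nilpotent and $V_{k_i,k_j}=\e_{k_j}^{-1}+\delta_{k_i}\delta_{k_j}$.
\end{proof}

For a function $g$ on $\Z^{n-1}$, define
\[
\Sigma g(\bk)=\sum_{l_1=k_1}^{k_2-1}\cdots\sum_{l_{n-1}=k_{n-1}}^{k_n-1}g(\bl),
\]
with the convention $\sum_{l=x}^{y-1}=-\sum_{l=y}^{x-1}$ for $y<x$. In the coordinates $\bk^+$ and $\bl^+$, this operator adds a row to a GT trapezoid. Let $D(x_1,\dots,x_h)=\det\binom{x_i}{j-1}$, a multiple of the Vandermonde product. If $R$ is a symmetric Laurent polynomial, then
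\begin{equation}\label{vand}
R(\e_{x_1},\dots,\e_{x_h})D=R(1,\dots,1)D,
\end{equation}
because the difference of the two sides is antisymmetric and has degree less than $\binom h2$.

\begin{lemma}\label{sum}
Let $\Gamma$ be an antisymmetric function on $\Z^m$ and $g=\Delta_{l_1}^h\cdots\Delta_{l_m}^h\Gamma$. Then
\begin{equation}\label{sumh}
\Sigma^hg(\bk)=\sum_{S\subseteq[n],\,|S|=h}\sgn(S)\,D(\bk_S)\,\Gamma(\bk_{S^c}).
\end{equation}
Consequently, for every antisymmetric $g$ and every symmetric Laurent polynomial $R$,
\begin{equation}\label{commute}
R(\e_{k_1},\dots,\e_{k_n})\,\Sigma^hg=\Sigma^h\big(R(\e_{l_1},\dots,\e_{l_m},1,\dots,1)\,g\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\bk^r$ for $\bk$ without $k_r$, and $(\phi\wedge\Gamma)(\bk)=\sum_r(-1)^{r-1}\phi(k_r)\Gamma(\bk^r)$. For $h=1$ the sum telescopes, and all terms with a repeated argument vanish. This leaves $1\wedge\Gamma$. In general, the right-hand side of \eqref{sumh} is $\binom x0\wedge\dots\wedge\binom x{h-1}\wedge\Gamma$. By induction, taking the difference of $\binom x1\wedge\dots\wedge\binom x{h-1}\wedge\Gamma$ in every variable gives $\Sigma^{h-1}g$. So \eqref{sumh} follows from the case $h=1$.

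Every antisymmetric $g$ has such a primitive $\Gamma$, obtained by summing from $0$ in each variable. Thus \eqref{commute} follows from \eqref{vand} and \eqref{sumh}.
\end{proof}

The corresponding operator for monotone trapezoids is $\cR$. For $\bk\in\cC_n$, let $\cR F(\bk)$ be the sum of $F(\bl)$ over all $\bl\in\cC_{n-1}$ with $k_i\le l_i\le k_{i+1}$, so that $\MT_h^f=\cR^hf$. Strictness can only fail through $l_{i-1}=k_i=l_i$. Inclusion--exclusion therefore gives, as in \cite{Fis06,FH25a},
\begin{equation}\label{rec}
\cR F(\bk)=\left[\prod_{i=1}^n\e_{x_i}\e_{y_i}V_{x_i,y_i}\sum_{l_1=y_1}^{x_2-1}\cdots\sum_{l_{n-1}=y_{n-1}}^{x_n-1}F(\bl)\right]_{x_i=y_i=k_i}.
\end{equation}
In particular, $\cR$ preserves polynomials and quasi-polynomials.

\begin{lemma}\label{intertwine}
If $g\in\cF_{n-1}$ is antisymmetric, then $\Sigma g$ is an antisymmetric element of $\cF_n$, and $\cR\cV^{-1}g=\cV^{-1}\Sigma g$ on $\cC_n$.
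\end{lemma}

\begin{proof}
Sum $g$ from $0$ in its polynomial variables and from $-\infty$ in the others. This gives an antisymmetric primitive $\Gamma\in\cF_{n-1}$, and $\Sigma g=1\wedge\Gamma$ proves the first claim.

Let $G=\cV^{-1}\Gamma$. The product of the factors of $\cV$ other than $V_{l_{q-1},l_q}$ is symmetric in $l_{q-1}$ and $l_q$. Hence $V_{l_{q-1},l_q}G$ is antisymmetric in these two variables and vanishes when they agree. Now insert $F=\cV^{-1}g=\Delta_{l_1}\cdots\Delta_{l_{n-1}}G$ into \eqref{rec} and telescope. By what we have just seen, every term that contains both $x_q$ and $y_q$ for some $q$ vanishes. The operator $\e_x\e_yV_{x,y}$ fixes functions of $y$ and acts as $\e_x$ on functions of $x$. So the remaining terms give
\[
\cR F(\bk)=\sum_{r=1}^n(-1)^{r-1}G(k_1,\dots,k_{r-1},k_{r+1}+1,\dots,k_n+1).
\]
The right-hand side is defined on $\Z^n$ and lies in $\cF_n$. On its $r$-th term, $V_{k_i,k_r}$ acts as the identity for $i<r$, and $V_{k_r,k_j}$ acts as $\e_{k_j}^{-1}$ for $j>r$. Therefore $\cV$ maps it to $1\wedge\Gamma=\Sigma g$.
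\end{proof}

\begin{lemma}\label{invert}
For $\bk,\bl\in\Z^m$, let $Q(\bk,\bl)$ be the coefficient of $\bt^\bk$ in
\[
\prod_{i<j}V(t_i,t_j)^{-1}\cdot\asym\Big[\bt^\bl\prod_{i<j}V(t_i,t_j)\Big].
\]
If $\bk,\bl\in\cC_m$, then $Q(\bk,\bl)=[\bk=\bl]$.
\end{lemma}

\begin{proof}
We use induction on $m$, the cases $m\le1$ being clear. Let $N(\bk,\bl)=Q(\bk,\bl)-[\bk=\bl]$ on $\cC_m\times\cC_m$, and $d=|\bk|-|\bl|$. Clearly $N(\bk,\bl)=0$ if $d<0$.

We also have $N(\bk,\bl)=0$ if $l_m-l_{m-1}>d$. Indeed, in a contributing term of the antisymmetrizer, the variable that carries $l_m$ has a larger exponent than all others, so it is $t_m$. Then the factors $V$ that involve $t_m$ cancel, and the induction hypothesis applies.

In any two adjacent positions of $\bk$, and likewise of $\bl$, we have
\begin{equation}\label{wall}
Q(\dots,x,x,\dots)+Q(\dots,x+1,x+1,\dots)=Q(\dots,x,x+1,\dots).
\end{equation}
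For $\bk$, this holds because $V_{k_i,k_{i+1}}Q$ is antisymmetric in $k_i,k_{i+1}$. For $\bl$, the difference of the two sides introduces the factor $V(t_{i+1},t_i)$, which makes the argument of $\asym$ symmetric in $t_i,t_{i+1}$.

Moreover, $\sum_i(\e_{k_i}+\e_{k_i}^{-1})Q=\sum_i(\e_{l_i}+\e_{l_i}^{-1})Q$. By \eqref{wall}, this says that $Q$, and hence $N$, commutes with the following symmetric matrix $T$ indexed by $\cC_m$. Its entry $T(\bk,\bk')$ is $1$ if $\bk-\bk'=\pm\mathbf e_i$ for a unit vector $\mathbf e_i$, it is the number of gaps equal to $1$ if $\bk=\bk'$, and it is $0$ otherwise.

Suppose $N\ne0$. Among the pairs with $N(\bk,\bl)\ne0$, choose one with $d$ minimal and, subject to this, with $l_m-l_{m-1}$ maximal. Compare the entries of $TN$ and $NT$ at $(\bk,\bl+\mathbf e_m)$. Apart from the single term $N(\bk,\bl)$ in $NT$, every value of $N$ that occurs has a smaller $d$, or the same $d$ and a larger last gap. Hence $N(\bk,\bl)=0$, a contradiction.
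\end{proof}

We extend a weight $f$ by zero to $\Z^m$ and define its \emph{transform} as $\widehat f=\asym(\cV f)$.

\begin{prop}\label{transfer}
If $f$ is left-finite, then $\MT_h^f=\cV^{-1}\Sigma^h\widehat f$ on $\cC_n$. For arbitrary $f$, we have $\cV\MT_h^f=\Sigma^h\widehat f$ at every $\bk$ whose gaps are at least $n$.
\end{prop}

\begin{proof}
For left-finite $f$, Lemma~\ref{invert} gives $f=\cV^{-1}\widehat f$ on $\cC_m$. Now apply Lemma~\ref{intertwine} $h$ times. In the second assertion, $\cV$ evaluates $\MT_h^f$ only at points of $\cC_n$, and both sides depend on finitely many values of $f$. So we may assume that $f$ is left-finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{skew}]
Let $f$ be the indicator function of $\bl$. As a function of $\mathbf u\in\Z^m$, its transform is
\[
\prod_{i<j}(1-\e_{l_i}+\e_{l_i}\e_{l_j})\det\big(\theta_0(u_i-l_j)\big)=\prod_{i<j}\st_{l_j,l_i}\ \det\big(\theta_0(u_i-l_j^+)\big).
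\]
By Lemma~\ref{sum} with $\Gamma=\det(\theta_h(u_i-l^+_j))$, the operator $\Sigma^h$ maps the last determinant to a function whose value at $\bk^+$ is $\GT_h(\bk/\bl)$. The theorem follows from Proposition~\ref{transfer} and \eqref{shift}.
\end{proof}

\section{Proof of Theorem~\ref{block}}\label{sec:block}

Let $\widehat f_m$ be the transform of the block weight in $m$ variables. Then $\widehat f_1=a$ and $\widehat f_2=b$, the latter by \eqref{bdef}. On generating functions, $1-\delta_{k_i}\delta_{k_j}$ is multiplication by $C(t_i,t_j)$, where $C(s,t)=s+t-st$.

\begin{lemma}\label{littlewood}
We have $\widehat f_m=\pf^\circ M_0(a,b)$ for all $m$.
\end{lemma}

\begin{proof}
Splitting off the block $\{0,1\}$ gives the recursion
\begin{equation}\label{blockrec}
\widehat f_m(\bt)=\sum_{S\subseteq[m],\,|S|\le2}\sgn(S)\,c_{|S|}(\bt_S)\prod_{i\in S,\,j\notin S}V(t_i,t_j)\prod_{j\notin S}t_j^2\ \widehat f_{m-|S|}(\bt_{S^c}),
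\end{equation}
with $c_0=1$, $c_1(t)=\alpha+\beta t$ and $c_2(s,t)=\gamma(t-s)(1+st)$. Since $1-t_1^2\cdots t_m^2$ is invertible for $m\ge1$, it determines $\widehat f_m$ from $\widehat f_0=1$. Using
\[
V(s,t)t^2(1-s^2)-V(t,s)s^2(1-t^2)=(t-s)(1+st)C(s,t),
\]
we find the generating functions
\[
a(t)=\frac{\alpha+\beta t}{1-t^2},\qquad b(s,t)=\frac{t-s}{1-st}\big(\gamma+C(s,t)a(s)a(t)\big).
\]
The generating function of $\pf^\circ M_0(a,b)$ is
\begin{equation}\label{Pm}
P_m=\prod_{i<j}C(t_i,t_j)\cdot\pf\left(\frac{b(t_i,t_j)}{C(t_i,t_j)}\ \middle|\ a(t_i)\right),
\end{equation}
where the last column is present only for odd $m$. Let $R_m$ be the left-hand side of \eqref{blockrec} minus the right-hand side, with $P$ in place of $\widehat f$. It is antisymmetric and vanishes for $m\le2$. We prove $R_m=0$ for $m\ge3$ by induction.

\emph{Step 1: $R_m$ is a polynomial.} The only possible poles are simple and lie at $t_it_j=1$ or $t_i=\pm1$. At $t_{m-1}t_m=1$, only matchings that contain $(m-1,m)$ contribute to the residue of $P_m$. This residue is therefore
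\[
\operatorname{Res}b(t_{m-1},t_m)\cdot\prod_{i\le m-2}C(t_i,t_{m-1})C(t_i,t_m)\cdot P_{m-2}.
\]
In \eqref{blockrec}, only sets $S$ that avoid $m-1$ and $m$ contribute. Since $V(s,t)V(s,1/t)=C(s,t)C(s,1/t)$, the residue of $R_m$ is a multiple of $R_{m-2}=0$.

Next let $\epsilon=\pm1$, and let $\rho$ be the residue of $a$ at $\epsilon$. We have $C(s,\epsilon)=\epsilon V(s,\epsilon)$, and the residue of $b(s,t)/C(s,t)$ at $t=\epsilon$ is $\epsilon\rho\,a(s)$. It follows that
\[
\operatorname{Res}_{t_m=\epsilon}P_m=\rho\prod_{i<m}V(t_i,\epsilon)\cdot P_{m-1}.
\]
For even $m$ this is immediate. For odd $m$, take the residues in row and column $m$, and subtract $\epsilon\rho$ times the last row and column from them. Only the entry $\rho$ at $(m,m+1)$ is left. Hence the residue of $R_m$ at $t_m=\epsilon$ is a multiple of $R_{m-1}=0$. By antisymmetry, $R_m$ has no poles.

\emph{Step 2: the degree.} As one variable $t$ tends to infinity, we have $a=O(t^{-1})$ and $b=O(1)$, and so $P_r=O(t^{r-2})$. Therefore $R_m$ has degree at most $m$ in each variable. With the elementary symmetric polynomials $e_r$, we obtain
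\[
R_m=\prod_{i<j}(t_j-t_i)\cdot\sum_{r=0}^m\lambda_re_r(\bt)
\]
for some constants $\lambda_r$.

\emph{Step 3: the constants vanish.} Put $t_{m-1}=u$ and $t_m=1-1/u$, so that $V(t_{m-1},t_m)=0$ and $t_{m-1}t_m=u-1$. Keep the other variables generic and let $u\to0$. We claim that $R_m=O(u^{2-m})$.

We have $b(t_{m-1},t_m)=O(u^{-1})$. Moreover, both $C(s,t_{m-1})C(s,t_m)$ and $V(s,t_{m-1})V(s,t_m)$ equal $-s(1-s)/u+O(1)$. If $P_r$ contains both variables, its matchings that avoid the pair $(m-1,m)$ contribute $O(u^{2-r})$. As in Step 1, the term $P_m$ and the terms of \eqref{blockrec} with $m-1,m\notin S$ therefore combine to a multiple of $R_{m-2}=0$, up to an error $O(u^{2-m})$. There are three other kinds of terms.
\begin{itemize}
\item If $m-1\in S$ and $m\notin S$, the term vanishes.
\item If $m\in S$ and $m-1\notin S$, the factors that contain $t_m$ are $O(u^{-m})$ in total, and there is a factor $t_{m-1}^2=u^2$.
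\item If $S=\{m-1,m\}$, then $c_2=O(1)$, and the factors $V$ are $O(u^{2-m})$ in total.
\end{itemize}
This proves the claim. The Vandermonde product has exact order $u^{1-m}$, so
\[
\sum_{r=0}^{m-2}e_r(t_1,\dots,t_{m-2})\big(\lambda_r+\lambda_{r+1}(t_{m-1}+t_m)+\lambda_{r+2}t_{m-1}t_m\big)\longrightarrow0 .
\]
As $t_{m-1}+t_m\to\infty$ and $t_{m-1}t_m\to-1$, we get $\lambda_{r+1}=0$ and $\lambda_r=\lambda_{r+2}$ for $0\le r\le m-2$. Since $m\ge3$, all $\lambda_r$ vanish.
\end{proof}

\begin{lemma}\label{pfsum}
Let $a_h(x)$ be any function and $b_h(x,y)$ any antisymmetric function. Set $a=\Delta^ha_h$ and $b=\Delta_x^h\Delta_y^hb_h$. Then
\[
\Sigma^h\pf M_0(a,b)=\pf M_h(a_h,b_h)\qquad\text{and}\qquad\Sigma^h\pf^\circ M_0(a,b)=\pf^\circ M_h(a_h,b_h).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{sum} to $\Gamma=\pf M_0(a_h,b_h)$. The right-hand side of \eqref{sumh} is the expansion of $\pf M_h(a_h,b_h)$ along its last $h$ columns. For $\pf^\circ$ we argue in the same way. Now the term of the expansion indexed by $S$ carries the additional factors $1-\delta_{k_i}\delta_{k_j}$ with $\{i,j\}\cap S\ne\emptyset$. Their product is symmetric in the variables $\bk_S$, so by \eqref{vand} it acts as the identity.
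\end{proof}

Theorem~\ref{block} follows from Proposition~\ref{transfer}, Lemmas~\ref{littlewood} and~\ref{pfsum}, and \eqref{shift}. \qed

\section{Proofs of Corollary~\ref{poly} and Theorem~\ref{period}}\label{sec:period}

\subsection{Removing the bound}
Let $f$ now be the block weight without the restriction to non-negative entries, and define $a$ and $b$ as before. Lemma~\ref{littlewood} remains true. Indeed, at any given point both sides involve finitely many values of $f$, and the bound $0$ can be translated to any even integer. So, for any $a_h$ and $b_h$ as in Lemma~\ref{pfsum},
\begin{equation}\label{line}
\cV\MT_h^f(\bk)=\pf^\circ M_h(a_h,b_h;\bk)\qquad\text{if all gaps are at least $n$.}
\end{equation}
We will also use that two quasi-polynomials are equal if they agree whenever all gaps are large.

\begin{proof}[Proof of Corollary~\ref{poly}]
(1) For $f=1$, we have $a=1$ and $b(x,y)=\sgn(y-x)$. For $h\ge1$, the identity
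\[
\omega_h(x,y)=\frac{(-1)^h}2\left(\binom{y-x+h}{2h}+\binom{y-x+h-1}{2h}\right)
\]
shows that $\Delta_x\Delta_y\omega_h=\omega_{h-1}$, and we have $\omega_h(x,x)=0$. We may thus take $a_h=\binom xh$ and $b_h=\sgn(y-x)\omega_h$. For large gaps, $b_h$ can be replaced by $\omega_h$ in \eqref{line}, and this gives the formula for $\MT_h$. The function $\pf M_0(1,\sgn)$ equals $1$ on $\cC_m$, so Lemma~\ref{pfsum} also gives the formula for $\GT_h$.

(2) For $(\alpha,\beta,\gamma)=(1,0,0)$, we combine Schur's Pfaffian identity $\pf\big(\frac{t_j-t_i}{1-t_it_j}\big)=\prod_{i<j}\frac{t_j-t_i}{1-t_it_j}$, with $t_{m+1}=1$ if $m$ is odd, and Littlewood's identity for even partitions \cite[I.5, Example~5]{Mac95}. They turn the Pfaffian in \eqref{Pm} into
\[
\prod_i\frac1{1-t_i^2}\prod_{i<j}\frac{t_j-t_i}{1-t_it_j}=\sum_{\substack{0\le l_1\le\dots\le l_m\\ \text{all $l_i$ even}}}\asym\,\bt^{\bl^+}.
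\]
Without the bound, we therefore have $\widehat f=\prod_{i<j}(1-\delta_{l_i}\delta_{l_j})\,g$. Here $g$ is antisymmetric and, for weakly increasing $\bl$, the value $g(\bl^+)$ is $1$ if all $l_i$ are even and $0$ otherwise. Thus $\Sigma^hg(\bk^+)=\GT^{\mathrm{even}}_h(\bk)$ for weakly increasing $\bk$. Both counts are quasi-polynomials by their recursions. The assertion follows from Proposition~\ref{transfer} and \eqref{commute}.
\end{proof}

\subsection{Proof of Theorem~\ref{period}}
Assume (1). Then $f$ is the unbounded block weight with $\alpha=\xi(0)$, $\beta=\xi(1)$ and $\gamma=\alpha\beta$. The function $b$ is invariant under the shift by $(2,2)$ and is a quasi-polynomial for $x<y$. The antisymmetric function that equals $-\sum_{x\le u<v<y}b(u,v)$ for $x\le y$ has the same two properties, and $\Delta_x\Delta_y$ maps it to $b$. Iterating, we obtain a function $b_h$ with these properties. Let $q$ be the quasi-polynomial that agrees with $b_h$ for $x<y$, and choose a quasi-polynomial $a_h$. Then \eqref{line} gives
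\[
\MT_h^f=\cV^{-1}\prod_{i<j}(1-\delta_{k_i}\delta_{k_j})\ \pf M_h\big(a_h,(1-\delta_x\delta_y)^{-1}q\big).
\]
This Pfaffian is periodic. Its shifts span a finite-dimensional space, on which $\cV^{-1}$ is a polynomial in $\cV$. This proves (2).

\medskip

Now assume (2). Let $p$ be a common period of $\xi$ and the Pfaffian, and set
\[
J=\sum_i(\e_{k_i}^p-\e_{k_i}^{-p}).
\]
We claim that $J$ annihilates the Pfaffian. Expand it into products of entries $b(k_i,k_j)$ and a minor of the last columns. The summands of $J$ indexed by $i$ and $j$ together annihilate $b(k_i,k_j)$. The summands that belong to the minor act on it column by column. They annihilate it, because $\e^p-\e^{-p}$ lowers the degree of each binomial coefficient and maps $a$ to a polynomial of degree less than $h$. This proves the claim, and so $J\MT_h^f=0$ for large gaps.

We reduce to $h=2$ and $n=5$. Taking the difference in $k_n$ fixes the last entry of the row above the bottom row to be $k_n+1$. Hence
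\[
\Delta_{k_n}^h\MT_h^f(\bk)=\xi(k_n+h)\MT_h^f(k_1,\dots,k_{n-1}),
\]
and we may assume $m=3$. Let $g=J\widehat f$. By Proposition~\ref{transfer} and \eqref{commute}, the function $\Sigma^hg$ vanishes for large gaps. Since $\Delta_{k_2}\cdots\Delta_{k_n}\Sigma G(\bk)=G(k_2,\dots,k_n)$ for antisymmetric $G$, the same is true of $\Sigma^2g$.

Next we compute $g$. The product $\e_{l_1}^p\e_{l_2}^p\e_{l_3}^p$ fixes $f$, so $J$ acts on $f$ as $\prod_{i=1}^3(\e_{l_i}^p-1)$. This gives
\[
g=-\asym\big(\cV(\e_{l_2}^p-1)\chi\big),\qquad\chi(\bl)=\xi(l_1)\xi(l_2)\xi(l_3)\,[1\le l_2-l_1\le p]\,[0\le l_2-l_3<p].
\]
In particular, the differences $l_i-l_j$ are bounded on the support of $g$. For large gaps, it follows that $\Sigma^2g(\bk)=(k_2-k_1)(k_5-k_4)\phi(k_3)$, where
\[
\phi(x)=\sum_{\bl\in\cC_3}g(\bl)\,\#\{(u,v):l_1<u\le l_2<v\le l_3,\ u<x\le v\}.
\]
Thus the $p$-periodic function $\phi$ is zero.

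Let $\zeta\ne1$ be a $p$-th root of unity, and let
\[
\psi(\bl)=(l_2-l_1)(\zeta^{l_3}-\zeta^{l_2})-(l_3-l_2)(\zeta^{l_2}-\zeta^{l_1}).
\]
This is the determinant with columns $1$, $l_i$, $\zeta^{l_i}$, so it is antisymmetric. In the following, sums over $\bl$ are taken modulo the shift by $(p,p,p)$. Two geometric summations give
\[
\Big(\frac{\zeta-1}{\zeta}\Big)^2\sum_{x\bmod p}\zeta^x\phi(x)=\sum_{\bl\in\cC_3}g(\bl)\psi(\bl)=-\sum_{\bl\in\Z^3}\chi(\bl)\prod_{i<j}(1-\e_{l_i}+\e_{l_i}\e_{l_j})\,(\e_{l_2}^{-p}-1)\psi(\bl).
\]
We have $(\e_{l_2}^{-p}-1)\psi=-p(\zeta^{l_3}-\zeta^{l_1})$. The product over $i<j$ multiplies $\zeta^{l_3}$ by $\zeta^2$ and fixes $\zeta^{l_1}$. Finally, the two brackets in $\chi$ select every triple of residues modulo $p$ exactly once. We conclude that
\[
0=p\,(\zeta^2-1)\Big(\sum_{x\bmod p}\xi(x)\Big)^2\sum_{x\bmod p}\xi(x)\zeta^x .
\]
As the mean of $\xi$ is non-zero, all Fourier coefficients of $\xi$ with $\zeta\ne\pm1$ vanish. This is (1). \qed

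\section{Proof of Theorem~\ref{all}}\label{sec:all}

Let $M=M_h(\binom xh,\omega_h;\bk)$ and $r=\lfloor m/2\rfloor$. By Corollary~\ref{poly}, formula \eqref{FH} is equivalent to
\begin{equation}\label{equiv}
\prod_{i<j}A(\Delta_{k_i},\Delta_{k_j})\,\pf M=\pf^\circ M.
\end{equation}
Expanding along the last $n-2r$ columns, we have
\[
\pf M=\sum_{|S|=n-2r}\ \sum_{\pi}\sgn(S)\sgn(\pi)\,D(\bk_S)\prod_{(i,j)\in\pi}\omega_h(k_i,k_j),
\]
where $\pi$ runs over the perfect matchings of $S^c$. For a symmetric power series $\Theta(H_1,\dots,H_r)$, let $F_\Theta$ be obtained by applying $\Theta$ to each term. Here $H_s$ acts as $\Delta_{k_i}\Delta_{k_j}$ on the $s$-th pair $(i,j)$, that is, it lowers the index of $\omega$ by one and annihilates $\omega_0$.

\begin{lemma}\label{faithful}
We have $F_\Theta=0$ if and only if $\Theta\equiv_h0$.
\end{lemma}

\begin{proof}
The ``if'' part is clear. For the converse, symmetrize $F_\Theta$ successively in the pairs $(k_1,k_2),\dots,(k_{2r-1},k_{2r})$. At each step, the terms in which the two indices are matched to each other are symmetric in them, since every $\omega_g$ is symmetric. The sum of the other terms is antisymmetric, as we see by exchanging the roles of the two indices. Up to a non-zero constant, the result is
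\[
D(k_{2r+1},\dots,k_n)\cdot\Theta\prod_{s=1}^r\omega_h(k_{2s-1},k_{2s}).
\]
Since $\omega_0,\dots,\omega_h$ are linearly independent, this vanishes only if $\Theta\equiv_h0$.
\end{proof}

Let $A$ be symmetric with $A(0,0)=1$, and set $A_3(H_1)=A(x_1,0)A(\iota(x_1),0)$. Consider the action of the operator in \eqref{equiv} on one term of $\pf M$. By \eqref{vand}, we may replace $\Delta_{k_i}$ by $0$ for $i\in S$. On $\omega_h(k_i,k_j)$, we have $\e_{k_i}\e_{k_j}=1$, which means $\Delta_{k_j}=\iota(\Delta_{k_i})$. So the left-hand side of \eqref{equiv} is $F_\Theta$, where $\Theta$ is the left-hand side of \eqref{criterion} below. The same computation, with $\delta_x=\iota(\Delta_x)$, applies to $\pf^\circ M$ and gives the right-hand side of \eqref{criterion}. By Lemma~\ref{faithful}, formula \eqref{FH} holds for the pair $(h,n)$ if and only if
\begin{equation}\label{criterion}
\prod_{s=1}^rA_1(H_s)A_3(H_s)^{n-2r}\prod_{1\le s<t\le r}A_2(H_s,H_t)\ \equiv_h\prod_{1\le s<t\le r}K(H_s,H_t).
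\end{equation}

For $A=1$, this holds exactly if $r\le1$ or $h=0$, which proves (3).

As for (2), the cases $n=h+2$ and $n=h+3$ of \eqref{criterion} give $A_1A_3^h\equiv_h1\equiv_hA_1A_3^{h+1}$. Hence $A_1\equiv_hA_3\equiv_h1$, and the case $n=h+4$ then gives $A_2\equiv_hK$. Conversely, $A_2\equiv_hK$ implies $A_3(H_1)^2=A_2(H_1,0)\equiv_h1$, and so $A_3\equiv_h1$. Together with $A_1\equiv_h1$, this yields \eqref{criterion} for all $n$.

Part (1) follows from (2), once we know that the validity of \eqref{FH} for all $h$ and $n$ forces $A(0,0)=1$ and the symmetry of $A$. The former is the case $(h,n)=(0,2)$. For $h=n$, equation \eqref{equiv} reads $\prod_{i<j}A(\Delta_{k_i},\Delta_{k_j})D=D$. Exchanging $k_1$ and $k_2$ and comparing, we find that $A(\Delta_{k_1},\Delta_{k_2})-A(\Delta_{k_2},\Delta_{k_1})$ annihilates $D(k_1,\dots,k_n)$ for every $n\ge2$.

Suppose that $A(x,y)-A(y,x)$ is non-zero, with lowest homogeneous part $B$ of degree $d$, and let $n=d+2$. Taking the terms of highest degree gives $B(\partial_{k_1},\partial_{k_2})D=0$. The coefficient of $k_3^0k_4^1\cdots k_n^{n-3}$ in $D$ is a non-zero multiple of $(\partial_{k_1}-\partial_{k_2})(k_1k_2)^{n-1}$. But a non-zero homogeneous differential operator of order $n-1$ with constant coefficients cannot annihilate $(k_1k_2)^{n-1}$. This contradiction completes the proof. \qed

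\end{document}
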